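\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\detB}{\det\nolimits_B}

\title[The genus of central extensions of $2$-orbifold groups]{The profinite genus of central extensions of $2$-orbifold groups}
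\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a central extension of $\Z^n$ by an infinite closed orientable $2$-orbifold group $\Delta\not\cong\Z^2$. We give a formula for the number of such extensions with the same finite quotients as $G$, valid in all cases, including the one left open by Piwek. We then prove that every finitely generated residually finite group with these finite quotients is a central extension of $\Z^n$ by a group with the same finite quotients as $\Delta$. It follows that the formula gives the absolute genus of $G$ if and only if $\Delta$ is profinitely rigid.
\end{abstract}

\maketitle

\section{Introduction}

Two finitely generated groups have the same finite quotients exactly when their profinite completions are isomorphic \cite{DFPR}. The \emph{genus} $\cG(G)$ of a finitely generated residually finite group $G$ is the set of isomorphism classes of finitely generated residually finite groups $H$ with $\wh H\cong\wh G$. If it has one element, $G$ is \emph{profinitely rigid}. There are two natural questions, of which the second is usually far easier.

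\begin{question}\label{q:abs}
Which groups belong to $\cG(G)$?
\end{question}

\begin{question}\label{q:rel}
Which groups from a prescribed class belong to $\cG(G)$?
\end{question}

We study both for central extensions
\[0\to\Z^n\to G\to\Delta\to1,\qquad n\ge1,\]
where $\Delta$ is \emph{nice} in the sense of \cite{Piwek}: it is the fundamental group of a closed orientable $2$-orbifold, it is infinite, and it is not $\Z^2$. We write $\cG_\Delta(G)$ for the part of $\cG(G)$ made up of central extensions of $\Z^n$ by $\Delta$. We call the pair $(\Delta,n)$ \emph{rigid} if every such set has one element.

Let $p_1,\dots,p_m$ be the orders of the cone points, and let $d_1\mid\dots\mid d_m$ be the entries of the Smith normal form of $\mathrm{diag}(p_1,\dots,p_m)$. Put $d_j=1$ for $j\le0$, and set
\[\nu=\max(n,2),\qquad d=d_{m-\nu+1}.\]
So a prime power divides $d$ when it divides at least $\nu$ of the $p_i$.

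For Seifert fibred $3$-manifolds, Question~\ref{q:rel} was answered by Hempel \cite{Hempel} and Wilkes \cite{Wilkes}, and Ma and Wang \cite{MW} studied Seifert $4$-manifolds. For $n\ge2$, Piwek \cite[Theorem B]{Piwek} proved that $(\Delta,n)$ is rigid if $d\in\{1,2,3,4,6\}$ and is not rigid if $d\nmid12$, leaving the case $d=12$ open. The source of non-rigidity goes back to Baumslag \cite{Baumslag}, and has recently been exploited for braid groups by Nyberg-Brodda \cite{NB}.

Much less is known about Question~\ref{q:abs}. Bridson, McReynolds, Reid and Spitler \cite{BMRS} proved that fourteen arithmetic triangle groups are profinitely rigid. For ten of them, Bridson, Reid and Spitler \cite[Theorem 1.3]{BRS} used the arithmetic of the base to show that the Seifert fibred spaces over it have profinitely rigid groups. The obstacle to a general result is that the centre of $\wh H$ need not come from $H$, as the example $\SL_3(\Z)$ shows.

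\subsection*{Original results}

Our first theorem overcomes this obstacle for every nice $\Delta$. No finiteness property is assumed beyond finite generation.

\begin{thmx}\label{thm:A}
Let $G$ be a central extension of $\Z^n$ by a nice group $\Delta$.
\begin{enumerate}
\item If $H\in\cG(G)$, then $\cZ(H)\cong\Z^n$ and $H/\cZ(H)\in\cG(\Delta)$.
\item The resulting map $\cG(G)\to\cG(\Delta)$ is surjective and has finite fibres. The fibre over $\Delta$ is $\cG_\Delta(G)$.
\end{enumerate}
In particular, $\cG(G)=\cG_\Delta(G)$ if and only if $\Delta$ is profinitely rigid.
\end{thmx}

The second theorem computes $\cG_\Delta(G)$. Let
\[A=H^2(\Delta;\Z)=\langle f,u_1,\dots,u_m\mid p_iu_i=f\rangle\]
as an abelian group. The group $\Sigma$ of permutations $\sigma$ with $p_{\sigma(i)}=p_i$ for all $i$ acts on $A$ by permuting the $u_i$. An extension $G_\xi$ is given by a tuple $\xi\in A^n=H^2(\Delta;\Z^n)$, to which we attach
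\[B=\langle\xi_1,\dots,\xi_n\rangle\le A,\qquad \omega=\xi_1\wedge\dots\wedge\xi_n\in{\textstyle\bigwedge^n}B .\]
The group $\bigwedge^nB$ is cyclic, say $\Z/D$ with $D=D(B)\ge0$. The stabiliser $\Sigma_B$ of $B$ acts on it through a character $\detB\colon\Sigma_B\to(\Z/D)^\times$.

\begin{thmx}\label{thm:B}
Let $\xi,\xi'\in A^n$ have invariants $(B,\omega)$ and $(B',\omega')$.
\begin{enumerate}
\item $\wh G_\xi\cong\wh G_{\xi'}$ if and only if $\sigma B=B'$ for some $\sigma\in\Sigma$.
\item $G_\xi\cong G_{\xi'}$ if and only if $\sigma B=B'$ and $\sigma\omega=\pm\omega'$ for some $\sigma\in\Sigma$.
\item $\cG_\Delta(G_\xi)$ is in bijection with $(\Z/D)^\times/\langle-1,\detB(\Sigma_B)\rangle$.
\end{enumerate}
\end{thmx}

This decides whether any given pair $(\Delta,n)$ is rigid. Let $T$ be the torsion subgroup of $A$, and define $\deg\colon A\to\Q$ by $\deg f=1$. Let $\mathcal B$ be the finite set of $n$-generated subgroups of $A$ of the form $W$ or $\Z x\oplus W$, where $W\le T$ and $0<\deg x\le1$.

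\begin{thmx}\label{thm:C}
The pair $(\Delta,n)$ is rigid if $d\in\{1,2,3,4,6\}$, and is not rigid if $d\nmid12$. Suppose that $d=12$. For $q=3,4$, let $\nu+s_q$ of the $p_i$ be divisible by $q$, and let $\mu_q$ of them be equal to $q$. Let $e$ of them be congruent to $2$ modulo $4$.
\begin{enumerate}
\item The pair is rigid if and only if, for each $B\in\mathcal B$ with $D(B)=12$, some $\sigma\in\Sigma_B$ has $\detB(\sigma)=\pm5$.
\item It is rigid if $\mu_3>3^{s_3}$ or $\mu_4>4^{s_4}2^e$.
\item It is not rigid if $s_3,s_4\ge2k(k+1)$, where $k=\lceil\log_2\nu\rceil$.
\item For $n\le2$, it is rigid if and only if either exactly two $p_i$ are divisible by $3$ and both equal $3$, or exactly two $p_i$ are even and both equal $4$.
\end{enumerate}
\end{thmx}

For $n\ge2$ the first sentence is Piwek's theorem. No criterion in terms of the $d_j$ alone can cover the remaining case. Indeed, the orders $(3,3,20,28)$ and $(3,4,15,28)$ both give $(d_j)=(1,1,12,420)$, and for $n=2$ only the first is rigid.

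Together with \cite{BMRS}, these theorems answer Question~\ref{q:abs} unconditionally for the following bases.

\begin{corx}\label{cor:D}
Every central extension of $\Z^n$, for any $n$, by a triangle group of one of the following types is profinitely rigid:
\begin{gather*}
(3,3,4),\ (3,3,5),\ (3,3,6),\ (4,4,4),\ (2,3,8),\\
(2,3,10),\ (2,3,12),\ (2,4,5),\ (2,4,8),\ (2,5,6).
\end{gather*}
The same holds for $(2,5,5)$, $(3,5,5)$ and $(2,5,10)$ when $n\ge3$, and for $(5,5,5)$ when $n\ge4$. For these four types and each smaller $n$, every extension has genus of size $1$ or $2$, and both sizes occur.
\end{corx}

Two things are not achieved here. We do not prove that every nice group is profinitely rigid; by Theorem~\ref{thm:A}, this open problem is all that separates Theorem~\ref{thm:B} from a full answer to Question~\ref{q:abs}. Also, when $d=12$, $n\ge3$ and neither (2) nor (3) of Theorem~\ref{thm:C} applies, our criterion is the finite test (1) rather than a closed formula.

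\subsection*{Structure of this article}

Section~\ref{sec:back} lists the results we quote. Section~\ref{sec:corr} replaces orbits of matrices by subgroups of $A$ and proves Theorem~\ref{thm:B}. Section~\ref{sec:use} studies the symmetries of these subgroups and proves Theorem~\ref{thm:C}. Section~\ref{sec:centre}, which is independent of the previous two, recovers the centre of a group in $\cG(G)$. Section~\ref{sec:final} constructs extensions of the groups in $\cG(\Delta)$ and proves Theorem~\ref{thm:A} and Corollary~\ref{cor:D}.

\section{Background}\label{sec:back}

\subsection{Profinite completions}

Let $H$ be finitely generated and residually finite, and regard it as a subgroup of $\wh H$. If $U\le\wh H$ is open, then $H\cap U$ has completion $U$. If $K\triangleleft H$, then $H/K$ has completion $\wh H/\overline K$. The completion determines $H^{\mathrm{ab}}$. For all $N\ge1$, the comparison map
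\[H^i(\wh H;\Z/N)\to H^i(H;\Z/N)\]
is bijective for $i=1$ and injective for $i=2$ \cite[I.2.6]{Serre}.

\subsection{Central extensions of $2$-orbifold groups}

We take the following from \cite[Section 2.2]{Piwek}. A nice group $\Delta$ contains a closed orientable surface group of finite index, it is good in the sense of Serre, and $\wh\Delta$ has trivial centre. Each $G_\xi$ is residually finite, and $\wh G_\xi$ is a central extension of $\wh\Z^n$ by $\wh\Delta$. Our starting point is Piwek's matrix correspondence.

\begin{theorem}[{\cite[Propositions 3.1 and 4.2]{Piwek}}]\label{thm:matrix}
We have $A\cong\Z\oplus T$ with $T\cong\bigoplus_{j<m}\Z/d_j$, and $\varprojlim_NH^2(\wh\Delta;\Z/N)=\wh A$. For $\xi,\xi'\in A^n$, we have $G_\xi\cong G_{\xi'}$ if and only if $\xi,\xi'$ lie in one orbit of $\GL_n(\Z)\times\Sigma$. We have $\wh G_\xi\cong\wh G_{\xi'}$ if and only if they lie in one orbit of $\GL_n(\wh\Z)\times\Sigma$ on $\wh A^n$.
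\end{theorem}

Our $u_i$ and $f$ are the classes $\mathbf r_i^*$ and $-\mathbf r_0^*$ of \cite{Piwek}. Let $b_i\colon A\to\Z/p_i$ be the coefficient of $u_i$. Since $T=\ker(\deg)$, the coordinates $w_i=b_i/p_i$ identify
\begin{equation}\label{eq:T}
T=\Big\{w\in(\Q/\Z)^m:\ p_iw_i=0\text{ for all }i,\ \sum_iw_i=0\Big\}.
\end{equation}
We write $T[q]$ for the subgroup killed by $q$.

\subsection{Counting and approximation}

In this subsection $q$ runs through the powers of $2$.

\begin{theorem}[Lang--Weil \cite{LW}]\label{thm:LW}
Let $V$ be a scheme of finite type over $\F_2$. If $|V(\F_q)|\sim q^\delta$ as $q\to\infty$, then $\dim V=\delta$ and $V$ has exactly one geometric component of dimension $\delta$. If $V$ is geometrically irreducible of dimension $\delta$, then $|V(\F_q)|\sim q^\delta$.
\end{theorem}

\begin{theorem}\label{thm:LS}
Let $S$ be a closed orientable surface group of genus $g\ge2$, and fix $N\ge2$. Then $|\Hom(S,\SL_N(\F_q))|\sim q^{(2g-1)(N^2-1)}$.
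\end{theorem}

Indeed, Frobenius' formula gives the count as $|\SL_N(\F_q)|^{2g-1}\sum_\chi\chi(1)^{2-2g}$. The sum, taken over irreducible characters, tends to $1$ by a theorem of Liebeck and Shalev \cite[Theorem 1.1]{LS}.

\begin{theorem}[L\"uck \cite{Luck}, {\cite[Chapter 13]{LuckBook}}]\label{thm:Luck}
Let $P$ be finitely presented and let $P\to\Lambda$ be surjective. Let $(\Lambda_i)$ be a descending sequence of finite-index normal subgroups of $\Lambda$ with trivial intersection, with preimages $P_i$ in $P$. Then the limit of $\dim H_1(P_i;\Q)/[\Lambda:\Lambda_i]$ exists and does not depend on the sequence.
\end{theorem}

The limit is the first $L^2$-Betti number of the $\Lambda$-cover of a finite presentation complex of $P$.

\section{Subgroup correspondence}\label{sec:corr}

The following classification of generating tuples of abelian groups is known \cite{DG,Oancea}. We include the short proof.

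\begin{lemma}\label{lem:nielsen}
Let $B$ be an abelian group generated by $n$ elements. The map $\xi\mapsto\xi_1\wedge\dots\wedge\xi_n$ induces a bijection from the $\SL_n(\Z)$-orbits of generating $n$-tuples of $B$ to the generators of $\bigwedge^nB$. All generating $n$-tuples lie in one $\GL_n(\wh\Z)$-orbit of $\wh B^n$.
\end{lemma}

\begin{proof}
Write $B=\bigoplus_{i=1}^n\langle y_i\rangle$ with $\langle y_i\rangle\cong\Z/o_i$, where $o_i\ge0$ and $o_1\mid\dots\mid o_n$. Then $\bigwedge^nB\cong\Z/o_1$, generated by $y_1\wedge\dots\wedge y_n$. We claim that elementary operations take any generating tuple $\xi$ to $(ky_1,y_2,\dots,y_n)$ for some $k\in(\Z/o_1)^\times$.

This is clear for $n=1$. For $n\ge2$, the $y_n$-coordinates of the entries generate $\Z/o_n$, so elementary operations turn them into $(0,\dots,0,1)$. Then $\xi_1,\dots,\xi_{n-1}$ lie in $B_0=\langle y_1,\dots,y_{n-1}\rangle$. Since $o_n$ kills $B$, we have $\langle\xi_n\rangle\cap B_0=0$, so these entries generate $B_0$. Use them to change $\xi_n$ into $y_n$, and apply induction.

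Elementary operations preserve the wedge product, which determines $k$. This gives the bijection. Finally, $k$ lifts to a unit of $\wh\Z$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Tuples in one $\GL_n(\wh\Z)$-orbit generate the same closed subgroup of $\wh A$. They therefore generate the same subgroup of $A$, because $\overline B\cap A=B$. The converse holds by Lemma~\ref{lem:nielsen}, so (1) follows from Theorem~\ref{thm:matrix}. The lemma also shows that two tuples lie in one $\GL_n(\Z)$-orbit exactly when $B=B'$ and $\omega=\pm\omega'$, which gives (2).

By (1) and (2), every member of $\cG_\Delta(G_\xi)$ has a representative with invariants $(B,k\omega)$ for some $k\in(\Z/D)^\times$, and all such $k$ occur. Two units $k,k'$ give isomorphic groups exactly when $k'=\pm\detB(\sigma)k$ for some $\sigma\in\Sigma_B$. This is (3).
\end{proof}

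\section{Using the subgroup correspondence}\label{sec:use}

\subsection{The possible values of $D$}

Throughout this section $B\le A$ is generated by $n$ elements. It is either finite or of the form $\Z x\oplus(B\cap T)$. Thus $D(B)=0$ only if $n=1$ and $B\cong\Z$, and then $\cG_\Delta$ has one element.

\begin{lemma}\label{lem:D}
If $D=D(B)\ne0$, then $B\cap T$ contains a copy of $(\Z/D)^{\nu-1}$, and $D\mid d$.
\end{lemma}

\begin{proof}
The group $B$ is a sum of $n$ cyclic groups, each infinite or of order divisible by $D$. At most one is infinite, and none is if $n=1$. This gives the first claim. The second follows because $T\cong\bigoplus_{j<m}\Z/d_j$.
\end{proof}

Conversely, given $W\le T$ with $W\cong(\Z/q)^{\nu-1}$, put $B_W=W$ if $n=1$ and $B_W=\Z f\oplus W$ if $n\ge2$. Then $D(B_W)=q$. Since $\Sigma$ fixes $f$, the stabiliser of $B_W$ is that of $W$, and its character is $\det(\sigma|_W)$.

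\begin{lemma}\label{lem:sign}
If $q>1$ divides at least $\nu$ of the $p_i$, then some $\cG_\Delta(G)$ has $|(\Z/q)^\times/\{\pm1\}|$ elements.
\end{lemma}

\begin{proof}
Choose a set $K$ of $\nu$ such indices, and let $W$ consist of the elements of $T[q]$ supported on $K$ in the coordinates \eqref{eq:T}. A permutation preserving $W$ preserves $K$, and its determinant on $W$ is its sign on $K$. Apply Theorem~\ref{thm:B} to $B_W$.
\end{proof}

\subsection{Forced symmetries}

From here until the proof of Theorem~\ref{thm:C} we assume that $d=12$.

\begin{lemma}\label{lem:reflect}
Suppose that $D(B)=12$, that $p_i=p_j$ for some $i\ne j$, and that $y=u_i-u_j$ lies in $B$. Then $\tau=(i\,j)$ preserves $B$. If $p_i=3$, then $\detB(\tau)=5$. If $p_i$ is $4$ or $8$, then $\detB(\tau)=-5$.
\end{lemma}

\begin{proof}
With $\lambda=b_i-b_j$ we have $\tau x=x-\lambda(x)y$ for all $x\in A$, so $\tau B=B$. For $q\in\{3,4\}$ the module $B/qB$ is free of rank $n$ over $\Z/q$. If $q\mid p_i$, the determinant of $\tau$ on it is $1-\lambda(y)=-1$. If $q$ is coprime to $p_i$, then $y\in qB$ and the determinant is $1$.
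\end{proof}

\begin{proposition}\label{prop:forced}
If $\mu_3>3^{s_3}$ or $\mu_4>4^{s_4}2^e$, then $(\Delta,n)$ is rigid.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:B} and Lemma~\ref{lem:D}, only subgroups with $D(B)=12$ matter. From \eqref{eq:T},
\[|T[3]|=3^{\nu+s_3-1},\qquad|T[4]|=4^{\nu+s_4-1}2^e.\]
By Lemma~\ref{lem:D}, the index of $B\cap T[q]$ in $T[q]$ is therefore at most $3^{s_3}$ for $q=3$, and at most $4^{s_4}2^e$ for $q=4$. The $\mu_q$ elements $u_i$ with $p_i=q$ lie in a single coset of $T[q]$. If $\mu_q$ exceeds the index, two of them differ by an element of $B$. Lemma~\ref{lem:reflect} then shows that $-1$ and $\detB(\Sigma_B)$ generate $(\Z/12)^\times$.
\end{proof}

\begin{example}
For larger $n$ these inequalities are not necessary. Take $n=4$ and the orders $(8,8,8,4,3,15,21,33)$, so that $d=12$ and both inequalities fail. Let $D(B)=12$. The $2$-part $T_2$ of $T$ is $(\Z/8)^2\oplus\Z/4$, so $B$ is infinite and contains $T[4]$. The non-zero classes of $T_2/T[4]$ are represented by $u_i-u_j$ for $i<j\le3$. If one of these lies in $B$, Lemma~\ref{lem:reflect} applies.

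Otherwise $B=\Z x\oplus W$, where the $2$-part of $W$ is $T[4]$. Choose $i<j\le3$ with $b_i(x)\equiv b_j(x)\pmod 2$. Then $(i\,j)$ preserves $B$, has determinant $-1$ on $T[4]$ and acts trivially on $B/3B$. So $\detB(i\,j)=-5$ again, and the pair is rigid.
\end{example}

\subsection{Breaking symmetries}

\begin{proposition}\label{prop:break}
If $s_3,s_4\ge2k(k+1)$, where $k=\lceil\log_2\nu\rceil$, then $(\Delta,n)$ is not rigid.
\end{proposition}

\begin{proof}
Fix $q\in\{3,4\}$. Let $M=(\Z/q)^\nu/\langle(1,\dots,1)\rangle$, and let $v_0,\dots,v_{\nu-1}$ be the images of the standard basis. Distinct proper subsets $K$ of $\{0,\dots,\nu-1\}$ have distinct sums $v_K=\sum_{a\in K}v_a$. For $1\le j\le k$, let $K_j$ consist of the numbers whose $j$-th binary digit is $1$. These sets are distinct, non-empty and proper, and they separate points.

Choose $z_1,\dots,z_m\in M$, with $z_i=0$ when $q\nmid p_i$, by listing each $v_a$ once, then each $v_{K_j}$ a further $qj$ times, and filling the other places with zeros. There is room, since $qk(k+1)/2\le s_q$. The $z_i$ generate $M$ and sum to zero. Hence
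\[W_q=\{(\varphi(z_i))_i:\varphi\in\Hom(M,\Q/\Z)\}\]
is a subgroup of $T$ isomorphic to $(\Z/q)^{\nu-1}$.

If $\sigma$ preserves $W_q$, its action there is dual to an automorphism $\alpha$ of $M$ preserving the multiset of the $z_i$. Among non-zero elements, the $v_a$ are those of multiplicity $1$ modulo $q$, and $v_{K_j}$ is the only one of multiplicity $qj$ or $qj+1$. So $\alpha$ permutes the $v_a$ and preserves each $K_j$, which forces $\alpha=1$.

The stabiliser of $W=W_3\oplus W_4$ thus acts trivially on $W$. By Theorem~\ref{thm:B}, the subgroup $B_W$ gives a set $\cG_\Delta(G)$ with two elements.
\end{proof}

\begin{proposition}\label{prop:small}
Let $n\le2$. If neither condition in Theorem~\ref{thm:C}(4) holds, then $(\Delta,n)$ is not rigid.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:sign} we may assume that at most one $p_i$ is divisible by $12$. Any repeated order divides $d_{m-1}=12$, so it is $2$, $3$, $4$ or $6$. It suffices to find $w',w''\in T$, of orders $4$ and $3$, that are both fixed by every $\sigma\in\Sigma$ preserving $W=\langle w',w''\rangle$. Note that such a $\sigma$ sends $w'$ to $\pm w'$ and $w''$ to $\pm w''$.

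Suppose first that at least three $p_i$ are even. Give $w'$ the non-zero entries $\frac14,\frac14,\frac12$, with the first two at indices where $4\mid p_i$. Otherwise exactly two $p_i$ are even. Both are divisible by $4$, and by hypothesis they are different; give $w'$ the entries $\frac14,-\frac14$ there. In neither case can an element of $\Sigma$ negate $w'$.

Similarly, if at least three $p_i$ are divisible by $3$, give $w''$ the entries $\frac13,\frac13,\frac13$. If exactly two are, give it the entries $\frac13,-\frac13$. Then $w''$ can be negated only if there are exactly two such indices $i,j$ and $p_i=p_j$. By hypothesis this means $p_i=p_j=6$. In that case at least four orders are even, and we put the entry $\frac12$ of $w'$ at $j$. A permutation fixing $w'$ then fixes $j$, hence $i$, hence $w''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $d\in\{1,2,3,4,6\}$, then $(\Z/D)^\times=\{\pm1\}$ for every $B$ by Lemma~\ref{lem:D}, so the pair is rigid. If $d\nmid12$, then some prime power $q\ge5$ divides $d$, and Lemma~\ref{lem:sign} applies.

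Let $d=12$. By Theorem~\ref{thm:B} and Lemma~\ref{lem:D}, the criterion in (1) is correct if $B$ ranges over all $n$-generated subgroups. Let $B=\Z x\oplus W$ be infinite, with $W\le T$. A permutation preserves $B$ exactly when $\sigma W=W$ and $\sigma x-x\in W$. It then acts on $\bigwedge^nB\cong\bigwedge^{n-1}W$ through its action on $W$. None of this changes if we add a multiple of $f$ to $x$ to arrange that $0<\deg x\le1$. This proves (1).

Parts (2) and (3) are Propositions~\ref{prop:forced} and~\ref{prop:break}. The two conditions in (4) are special cases of those in (2), and Proposition~\ref{prop:small} gives the converse.
\end{proof}

\section{Recovering the centre}\label{sec:centre}

In this section $S$ is either a closed orientable surface group of genus $g\ge2$ or a free group of finite rank at least $2$. We fix a central extension of profinite groups
\[1\to C\to\Gamma\xrightarrow{\ \pi\ }\wh S\to1,\qquad C\cong\wh\Z^n,\]
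and a finitely generated subgroup $H\le\Gamma$ with $\wh H=\Gamma$. Our aim is to show that $H\cap C$ is dense in $C$. At the outset we do not even know that it is non-trivial.

\subsection{The image of $H$ is residually-$2$}

Jaikin-Zapirain \cite{JZ} proved that the groups in the genus of a free or surface group are residually-$p$ for all $p$. The next proposition extends the case $p=2$ to central extensions. Our use of representation varieties, and of Betti numbers of $2$-power covers in the next subsection, is modelled on his work. To make the centre disappear, we take the size of the matrices to be a power of the characteristic.

\begin{proposition}\label{prop:res2}
The group $\pi(H)$ embeds in the maximal pro-$2$ quotient of $\wh S$.
\end{proposition}

\begin{proof}
Let $N\ge2$ be a power of $2$. Let $X=\Hom(S,\SL_N)$ and $Y=\Hom(H,\SL_N)$, which are affine schemes of finite type over $\F_2$. Let $X^\circ$ and $Y^\circ$ be the open subschemes of absolutely irreducible representations, that is, of those whose image spans the matrix algebra. Put $\delta=(1-\chi(S))(N^2-1)$.

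\emph{Step 1: $Y^\circ$ has dimension $\delta$ and a unique component of that dimension.} First, $X$ is geometrically irreducible of dimension $\delta$. This is clear if $S$ is free. Otherwise $X$ is a fibre of a morphism $\SL_N^{2g}\to\SL_N$, so all its components have dimension at least $\delta$, and Theorems~\ref{thm:LW} and~\ref{thm:LS} apply. As $S$ maps onto a free group of rank $2$, the set $X^\circ$ is non-empty. Hence $|X^\circ(\F_q)|\sim q^\delta$.

A point of $Y^\circ(\F_q)$ extends uniquely to $\Gamma$. The extension sends $C$ to scalars $\lambda$ with $\lambda^N=1$, and in characteristic $2$ this forces $\lambda=1$. So $|Y^\circ(\F_q)|=|X^\circ(\F_q)|$, and Theorem~\ref{thm:LW} proves the claim. Let $\mathfrak p\subset\F_2[Y]$ be the prime ideal of the closure of this component.

\emph{Step 2: every $x\in X(\F_2)$ deforms to a representation that is generic in this component.} Let $R$ be a $\delta$-dimensional quotient of the completed local ring $\wh{\mathcal O}_{X,x}$ by a minimal prime. It is a complete Noetherian local domain with residue field $\F_2$, hence a profinite ring. The tautological representation of $S$ over $R$ extends to a continuous map
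\[\rho_x\colon\wh S\to\SL_N(R)\]
lifting $x$. Since completion is flat, the generic point of $\operatorname{Spec}R$ maps to the generic point of $X$. So $\rho_x$ is absolutely irreducible over the fraction field of $R$.

The representation $\rho_x\pi|_H$ corresponds to a ring homomorphism $\psi\colon\F_2[Y]\to R$. We claim that $\ker\psi=\mathfrak p$. Let $V\subset Y$ be the integral subscheme defined by $\ker\psi$. The $R$-span of $\rho_x\pi(H)$ in $M_N(R)$ is finitely generated, hence closed, so it contains $\rho_x(S)$. Therefore the generic point of $V$ lies in $Y^\circ$.

The entries of $\rho_x(S)$ generate a dense subring of $R$, and $\pi(H)$ is dense in $\wh S$. So $\psi$ has dense image. Let $y\in V(\F_2)$ be the point $x\pi|_H$. The induced map $\wh{\mathcal O}_{V,y}\to R$ is surjective on residue fields and on cotangent spaces, so it is surjective. Thus $\dim V\ge\delta$, and Step 1 gives $\ker\psi=\mathfrak p$.

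\emph{Step 3: conclusion.} An element $h\in H$ is killed by $\rho_x\pi$ exactly when its universal matrix over $\F_2[Y]$ is the identity modulo $\ker\psi=\mathfrak p$. This condition does not depend on $x$. When $x$ is the trivial representation, $\rho_x$ takes values in the kernel of $\SL_N(R)\to\SL_N(\F_2)$, which is a pro-$2$ group.

So if $\pi(h)$ dies in the maximal pro-$2$ quotient, then it is killed by every $\rho_x$, and hence by every continuous map $\wh S\to\SL_N(\F_2)$. Every finite group embeds in $\SL_N(\F_2)$ for all large $N$. Therefore $\pi(h)=1$.
\end{proof}

\subsection{The centre is dense}

We now evaluate the limit in Theorem~\ref{thm:Luck} along two different sequences. The lower bound is the argument for dense subgroups in \cite[Proposition 3.2]{BCR}.

\begin{proposition}\label{prop:dense}
The group $\cZ=H\cap C$ is dense in $C$.
\end{proposition}

\begin{proof}
Suppose not. Then $C\not\subset\cZ V$ for all sufficiently small open normal subgroups $V$ of $\Gamma$. Choose such a $V$ and put $U=\cZ V$. Replace $\Gamma$ by $VC$, and replace $H$ and $S$ by the corresponding finite-index subgroups. If $V$ is small enough, we now have
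\[UC=\Gamma,\qquad k:=[\Gamma:U]\ge2,\qquad b:=-\chi(S)>n+2 .\]
The group $U$ is an extension of $U\cap C\cong\wh\Z^n$ by $\wh S$, so it is topologically generated by $b+2+n$ elements.

Let $\Lambda=\pi(H)=H/\cZ$ and $\Lambda'=\pi(H\cap U)$. Since $\cZ\le U$, the normal subgroup $\Lambda'$ has index $k$ in $\Lambda$. Since $H\cap U$ has completion $U$,
\[r:=\dim H_1(\Lambda';\F_2)\le b+2+n<2b.\]

Write $\Lambda=F/K$ with $F$ free of finite rank, and let $F'$ be the preimage of $\Lambda'$. Choose finitely many elements of $K$ that span its image in $H_1(F';\F_2)$, and let $P$ be the quotient of $F$ by their normal closure. Then $P$ is finitely presented and maps onto $\Lambda$, and the preimage $P'$ of $\Lambda'$ has $\dim H_1(P';\F_2)=r$. Let $\beta$ be the limit given by Theorem~\ref{thm:Luck} for $P\to\Lambda$.

First take $\Lambda_i=\Lambda\cap V_i$, where $(V_i)$ is a descending sequence of open normal subgroups of $\wh S$ with trivial intersection. Then $[\Lambda:\Lambda_i]=[\wh S:V_i]$, and $V_i$ maps onto a free $\wh\Z$-module of rank greater than $b[\wh S:V_i]$. The finitely generated group $P_i$ has dense image in this module, so $\dim H_1(P_i;\Q)>b[\Lambda:\Lambda_i]$. Hence $\beta\ge b$.

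Next take $\Lambda_0=\Lambda'$, and let $\Lambda_{i+1}$ be generated by the squares in $\Lambda_i$. These subgroups are normal in $\Lambda$ and have $2$-power index in $\Lambda'$. Their intersection is trivial by Proposition~\ref{prop:res2}. The pro-$2$ completion of $P_i$ is an open subgroup of index $[\Lambda':\Lambda_i]$ in that of $P'$, which has $r$ generators. By Schreier's bound,
\[\dim H_1(P_i;\Q)\le r[\Lambda':\Lambda_i]=\frac rk\,[\Lambda:\Lambda_i].\]
Hence $\beta\le r/k<b$, a contradiction.
\end{proof}

\section{The genus among all finitely generated groups}\label{sec:final}

\subsection{Kernel and quotient are determined}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
Identify $\wh H$ with $\Gamma=\wh G$. Let $\pi\colon\Gamma\to\wh\Delta$ be the projection, with kernel $C=\wh\Z^n$. As $\wh\Delta$ has trivial centre and $H$ is dense, $\cZ=\cZ(H)$ equals $H\cap C$. So $\Lambda=H/\cZ$ embeds in $\wh\Delta$, and $\wh\Lambda=\Gamma/\overline\cZ$. Let $S\le\Delta$ be a surface subgroup of finite index.

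We claim that $\overline\cZ=C$. If $\Delta$ is hyperbolic, apply Proposition~\ref{prop:dense} to $\pi^{-1}(\wh S)$. If $\Delta$ is Euclidean, take $S\cong\Z^2$ to be the translation subgroup. Then $\Lambda_S=\Lambda\cap\wh S$ is free abelian of finite rank, and the central subgroup $C/\overline\cZ$ of $\wh\Lambda$ lies in $\wh\Lambda_S=\Lambda_S\otimes\wh\Z$. An element of $\Lambda\smallsetminus\Lambda_S$ acts on $\wh S$ by a non-trivial rotation $\theta$. The map $\theta-1$ is injective on $\wh S$, so on $\Lambda_S$, and so on $\Lambda_S\otimes\wh\Z$. Hence $C/\overline\cZ$ is trivial. In both cases $\wh\Lambda=\wh\Delta$.

It remains to identify $\cZ$. Let $G_S$ be the preimage of $S$ in $G$. A degree-one map $S\to\Z^2$ induces an isomorphism on $H^2(-;\Z^n)$. So $G_S$ maps to a central extension $E$ of $\Z^n$ by $\Z^2$, by a map that is the identity on $\Z^n$. The induced map $\wh G_S\to\wh E$ is injective on $C$, and $\wh E$ is nilpotent.

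Thus the finite-index subgroup $H\cap\wh G_S$ of $H$ has a finitely generated nilpotent quotient in which $\cZ$ embeds. Subgroups of such a group are finitely generated and inherit their full profinite topology. So $\cZ$ is finitely generated, with completion $\overline\cZ\cong\wh\Z^n$. Therefore $\cZ\cong\Z^n$.
\end{proof}

\begin{remark}
The same proof applies to $F\times\Z^n$ for a non-abelian free group $F$ of finite rank, with $S=F$ and $E=\Z^n$. Central extensions by $F$ split, and $\Lambda\times\Z^n\in\cG(F\times\Z^n)$ for each $\Lambda\in\cG(F)$. So $F\times\Z^n$ is profinitely rigid if and only if $F$ is.
\end{remark}

\subsection{Extensions of a group in the genus of $\Delta$}

Fix $\Lambda\in\cG(\Delta)$ and an identification $\wh\Lambda=\wh\Delta$. We do not know that $\Lambda$ is good or finitely presented, so we single out the part of its cohomology that we can control.

Call $\eta\in H^2(\Lambda;\Z)$ \emph{continuous} if, for every $N$, its reduction modulo $N$ lies in the subgroup $H^2(\wh\Lambda;\Z/N)$. The continuous classes form a group $A_\Lambda$, and reduction defines a homomorphism $c\colon A_\Lambda\to\wh A$.

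\begin{lemma}\label{lem:lattice}
The map $c$ is injective, and $c(A_\Lambda)=\kappa A$ for some $\kappa\in\wh\Z^\times$.
\end{lemma}

\begin{proof}
By universal coefficients, $H^2(\Lambda;\Z)$ is an extension of the finite group $\mathrm{Ext}(\Lambda^{\mathrm{ab}},\Z)\cong T$ by $\Hom(H_2(\Lambda),\Z)$. So no non-zero class is divisible by every integer, and $c$ is injective.

Next, if $k\ge1$ and $k\eta$ is continuous, then so is $\eta$. To see this, compare the long exact sequences of
\[0\to\Z/N\xrightarrow{\ k\ }\Z/kN\to\Z/k\to0\]
for $\Lambda$ and $\wh\Lambda$. The class $\eta\bmod N$ maps to $k\eta\bmod kN$, which lies in $H^2(\wh\Lambda;\Z/kN)$. By injectivity of the comparison map, the latter class vanishes in $H^2(\wh\Lambda;\Z/k)$, so it comes from some $z\in H^2(\wh\Lambda;\Z/N)$. The difference of $\eta\bmod N$ and $z$ comes from $H^1(\Lambda;\Z/k)=H^1(\wh\Lambda;\Z/k)$. Hence $\eta\bmod N$ lies in $H^2(\wh\Lambda;\Z/N)$, as required.

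This has two consequences. All torsion classes are continuous, so $T\subset c(A_\Lambda)$ by counting. Also, if $c(\eta)\in k\wh A$, then $\eta$ vanishes modulo $k$ and so $\eta\in kA_\Lambda$.

We now construct a continuous class of infinite order. Let $S\le\Delta$ be a surface subgroup of finite index, and let $\Lambda_S=\Lambda\cap\wh S$. This group has completion $\wh S$, so its abelianisation is free abelian. Let
\[L\le H^2(\Lambda_S;\Z)=\Hom(H_2(\Lambda_S),\Z)\]
be generated by the cup products of integral classes of degree one. Cup products generate $H^2(\wh S;\Z/N)\cong\Z/N$, so the image of $L$ modulo $N$ is exactly this cyclic group. Two independent homomorphisms to $\Z$ remain independent modulo almost all primes, so $L$ has rank one. Being finitely generated and torsion-free, it is cyclic. Its generator $w$ is continuous, and its image in $\varprojlim H^2(\wh S;\Z/N)\cong\wh\Z$ is $\kappa w_0$, where $w_0$ generates $H^2(S;\Z)$ and $\kappa\in\wh\Z^\times$.

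Corestriction commutes with reduction and with the comparison maps. So $\mathrm{cor}(w)\in A_\Lambda$ has image $\kappa\,\mathrm{cor}(w_0)$. The class $\mathrm{cor}(w_0)\in A$ has infinite order, because $\mathrm{cor}\circ\mathrm{res}$ is multiplication by $[\Delta:S]$ on the infinite group $A$. Write $A=\Z u\oplus T$. Subtracting torsion, we find $k\kappa u\in c(A_\Lambda)$ for some $k\ge1$. Dividing by $k$ and subtracting torsion again, we find $\eta_0\in A_\Lambda$ with $c(\eta_0)=\kappa u$. Thus $\kappa A\subset c(A_\Lambda)$.

Conversely, let $\eta\in A_\Lambda$. After subtracting a torsion class, $c(\eta)=\lambda\kappa u$ with $\lambda\in\wh\Z$, so $\eta\equiv\lambda\eta_0$ modulo every $N$. Choose $z\in H_2(\Lambda)$ with $\eta_0(z)\ne0$. Then $\eta(z)=\lambda\eta_0(z)$ in $\wh\Z$, and hence $\lambda\in\Q\cap\wh\Z=\Z$.
\end{proof}

For $\xi\in A^n$, let $H_\xi$ be the central extension of $\Z^n$ by $\Lambda$ with class $c^{-1}(\kappa\xi)\in A_\Lambda^n$.

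\begin{lemma}\label{lem:lift}
We have $H_\xi\in\cG(G_\xi)$ and $H_\xi/\cZ(H_\xi)\cong\Lambda$.
\end{lemma}

\begin{proof}
Let $E_N$ be the profinite central extension of $(\Z/N)^n$ by $\wh\Delta$ with class $\kappa\xi\bmod N$. As $\kappa$ is a unit, $E_N$ is isomorphic to the completion of $G_\xi/N\Z^n$. By construction $H_\xi/N\Z^n$ is the preimage of $\Lambda$ in $E_N$, so it is residually finite. Its completion is an extension of a group of order at most $N^n$ by $\wh\Lambda$, and maps onto $E_N$ compatibly with the maps to $\wh\Lambda$. So its completion is $E_N$.

It follows that $H_\xi$ is residually finite. Every finite quotient of $H_\xi$ or $G_\xi$ kills some $N\Z^n$, so the two groups have the same finite quotients. Finally, $\Lambda$ is dense in $\wh\Delta$ and so has trivial centre.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
Let $G=G_\xi$. Lemma~\ref{lem:lift} gives surjectivity, and the description of the fibre over $\Delta$ follows from part (1).

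Let $H$ lie in the fibre over $\Lambda$. By the proof of part (1), $\wh H$ is a central extension of $\wh\Z^n$ by $\wh\Lambda$. So the class of $H$ in $H^2(\Lambda;\Z)^n$ is continuous, and $H\cong H_{\xi'}$ for some $\xi'\in A^n$ by Lemma~\ref{lem:lattice}. Lemma~\ref{lem:lift} gives $\wh G_{\xi'}\cong\wh G_\xi$. By Theorem~\ref{thm:B} and Lemma~\ref{lem:nielsen}, such tuples $\xi'$ form finitely many $\GL_n(\Z)$-orbits. The isomorphism type of $H_{\xi'}$ depends only on the orbit, so the fibre is finite.
\end{proof}

\subsection{Triangle groups}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
The fourteen groups are profinitely rigid by the main theorem of \cite{BMRS}, so $\cG(G)=\cG_\Delta(G)$ by Theorem~\ref{thm:A}. For the first ten types we have $d_2\in\{2,3,4,6\}$, and $d\mid d_2$. For $(2,5,5)$, $(3,5,5)$, $(2,5,10)$ and $(5,5,5)$, the pair $(d_1,d_2)$ is $(1,5)$, $(1,5)$, $(1,10)$ and $(5,5)$ respectively. So Theorem~\ref{thm:C} gives all the rigid cases.

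In the other cases $d\in\{5,10\}$, and the genus has at most two elements by Theorem~\ref{thm:B} and Lemma~\ref{lem:D}. Size $2$ occurs by Lemma~\ref{lem:sign}, and $\Z^n\times\Delta$ has genus of size $1$.
\end{proof}

\begin{example}
For $k=1,2$, let
\[G_k=\langle a,b,c,z\mid z\text{ central},\ a^5=b^5=abc=z^k,\ c^5=z^{3k}\rangle .\]
These are the groups of two Seifert fibred spaces over $S^2(5,5,5)$, one of the pairs considered by Hempel \cite{Hempel}. In the coordinates \eqref{eq:T} their classes are $k(\frac15,\frac15,\frac35)$. A permutation preserving the subgroup generated by $(\frac15,\frac15,\frac35)$ acts trivially on it. Hence $G_1\not\cong G_2$, and these are the only two finitely generated residually finite groups with the finite quotients of $G_1$.
\end{example}

\end{document}
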